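\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F_p}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\CH}{\mathcal H}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\CK}{\mathcal K}
\newcommand{\CD}{\mathcal D}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{example}{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Odd torsion of the Khovanov--Rozansky homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\fsl(N)$ homology of Khovanov and Rozansky is a bigraded invariant of
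links that categorifies the $\fsl(N)$ polynomial. We study its odd torsion.
Let $p$ be an odd prime and let $N=p^r$ with $r\ge2$. We prove that the
$\fsl(N)$ homology of every non-trivial knot has $p$-torsion. In particular,
for each odd prime $p$ there is a single homology theory whose $p$-torsion
detects the unknot. A result of this kind was previously known for $N=p=2$.
The proof is algebraic until its last step, which uses the theorem of
Kronheimer and Mrowka.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$ and let $N\ge2$. Khovanov and Rozansky~\cite{KR}
used matrix factorizations with potential $x^{N+1}$ to assign to $K$ a
bigraded homology group $\CH_N(K)$ and a reduced version $\tH_N(K)$. The two
gradings are called \emph{homological} and \emph{quantum}. The graded Euler
characteristic of $\CH_N(K)$ is the $\fsl(N)$ polynomial of $K$, and the case
$N=2$ is the Khovanov homology. The original coefficients were rational.
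Integer coefficients were introduced into this construction by
Krasner~\cite{Krasner}.

We fix a prime $p$ dividing $N$. Unless stated otherwise, $\CH_N(K)$ and
$\tH_N(K)$ are defined by matrix factorizations over the ring $\Zp$ of
integers localized at $p$, in which $N+1$ is invertible. The homology of the
unknot is $U=\Zp[X]/(X^N)$. It has no torsion.

\begin{example}
The complex of the trefoil reduces to the sum of $U$ and the two-term complex
$U\to U$ with differential $NX^{N-1}$. Hence its homology has $p$-torsion. In
the language of foams, this computation appears in~\cite{Wang}, and torsion of
order $N$ for $(2,m)$-torus links goes back to Vaz~\cite{Vaz}.
\end{example}

\begin{quest}\label{quest:main}
Does $\CH_N(K)$ have $p$-torsion for every non-trivial knot $K$?
\end{quest}

For $N=2$ a positive answer was conjectured by Shumakovitch~\cite{Shu}, who
proved it for alternating knots. Gujral and Wang~\cite{GW} treated knots of
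unknotting number one. The general case was settled recently.

\begin{thm}[Cheng~\cite{Cheng}]\label{thm:cheng}
The integral Khovanov homology of every non-trivial knot has a direct summand
$\Z/2$.
\end{thm}

Cheng shows that, in the absence of such a summand, the reduced homology lies
in a single quantum grading modulo $4$. This step is special to
characteristic $2$. He then uses a spectral sequence from the Khovanov homology
to the knot Floer homology. To our knowledge, Question~\ref{quest:main} has not
been answered for any pair $(N,p)$ with $p$ odd.

Our main result is the following.

\begin{mainthm}\label{thm:main}
Let $p$ be an odd prime and let $N=p^r$ with $r\ge2$. A knot $K$ is trivial if
and only if $\CH_N(K)$ has no $p$-torsion.
\end{mainthm}

\begin{maincor}[with Theorem~\ref{thm:cheng}]
For every prime $p$ there is an $N$ such that the $\fsl(N)$ homology of every
non-trivial knot has $p$-torsion. For example, the $\fsl(9)$ homology of every
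non-trivial knot has $3$-torsion.
\end{maincor}

The relation $x^N=0$ that underlies the theory can be deformed to $x^N+hx=0$.
To first order in $h$, this gives a differential $b$ on $\tH_N(K;\F)$. The
polynomial $x^N$ is additive modulo $p$, and we use this to show that $b=0$
whenever $\CH_N(K)$ has no $p$-torsion. The same symmetry lies behind the
splitting of the unreduced homology into copies of the reduced one, due to
Shumakovitch~\cite{Shu} for $N=p=2$ and to Wang~\cite{Wang} for $N=p$.
Theorem~\ref{thm:main} then follows from the next two results, in which $p$
and $N$ are as in Theorem~\ref{thm:main}.

\begin{mainthm}\label{thm:mod-p}
If $b=0$, then all quantum gradings of $\tH_N(K;\F)$ are congruent modulo $2p$.
\end{mainthm}

We construct a nilpotent operator on $\tH_N(K;\F)$. A change of the variable
$x$ conjugates it to a triangular operator whose diagonal is the quantum
grading. The device of comparing a grading with a nilpotent operator by
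conjugation is Cheng's, although the operator and the conjugation used here are
different from his.

\begin{mainthm}\label{thm:p-adic}
If $\tH_N(K)$ has no $p$-torsion and all its quantum gradings are congruent
modulo $2p$, then $K$ is trivial.
\end{mainthm}

Here we prove by induction that the gradings are congruent modulo every power
of $p$. No knot Floer homology is needed.

\begin{rem}
We do not answer Question~\ref{quest:main} for all $N$. In particular, the
argument does not cover $N=p$, where the change of variable in
section~\ref{sec:conj} does not exist. Nor does it cover $N$ with two distinct
prime factors, where the proof of Lemma~\ref{lem:torsion} fails.
\end{rem}

Section~\ref{sec:complex} describes the chain complex and its deformations. In
section~\ref{sec:fields} we study how vector fields $v(x)\,d/dx$ act on it.
Theorem~\ref{thm:mod-p} is proved in section~\ref{sec:mod-p}, and
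Theorems~\ref{thm:p-adic} and~\ref{thm:main} in section~\ref{sec:torsion}.

\section{Khovanov--Rozansky chain complex and its deformations}
\label{sec:complex}

From now on $p$ is an odd prime, $N=p^r$ with $r\ge2$, and $B$ is a commutative
$\Zp$-algebra. Extension of scalars to $B$ is usually omitted from the
notation, and a \emph{scalar} is an element of $B$. Commutators are graded. We
write $v[x,x']=(v(x)-v(x'))/(x-x')$.

\subsection{Generators and differentials}
Present $K$ as the closure of a braid on $s$ strands with at least one
crossing. Put a base point on the closing arc of the first strand. The
crossings and the base point cut $K$ into edges. Assign $0$ to the edge that
starts at the base point, and an independent variable to each of the other
edges. Let $R$ be the polynomial ring over $\Zp$ in these variables. Denote by
$y$ the variable of the edge that ends at the base point.

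At the $i$-th crossing, let $x_{i1},x_{i2}$ be the variables of the left and
right incoming edges, and $x_{i3},x_{i4}$ those of the left and right outgoing
edges. Put
\[
L_i=x_{i3}+x_{i4}-x_{i1}-x_{i2},\qquad
\ell_i=x_{i3}-x_{i1},\qquad \Delta_i=x_{i3}-x_{i2}.
\]
The forms $\Delta_i$ and $L_i-\Delta_i$ are the differences of consecutive
variables along $K$. Since $K$ is a knot, the $L_i$ and $\Delta_i$ freely
generate $R$, and $\sum_iL_i=y$.

It is convenient to adjoin square roots $c_i$ of the $\Delta_i$, as is done
in~\cite{Cheng} for $N=2$. Consider the differential graded algebra
\[
A=\Zp[L_i,c_i]\otimes\Lambda[\lambda_i,e_i,\theta_i],\qquad
\partial\lambda_i=L_i,\quad\partial e_i=c_i,\quad\partial\theta_i=c_i\ell_i .
\]
A lower index on $A$ or on a subalgebra denotes the exterior degree. The
\emph{weight} $\wt$ is the grading in which $L_i,\lambda_i$ have weight $1$,
$c_i,e_i$ have weight $\frac12$, and $\theta_i$ has weight $\frac32$. It is
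preserved by $\partial$. The $i$-th \emph{parity} of a monomial is the sum of
the exponents of $c_i,e_i,\theta_i$ modulo $2$. Let $\eps_i$ be $0$ at the
crossings of one sign and $1$ at those of the other sign. (The two choices
differ by a mirror image.) We use three subcomplexes of $A$:
\begin{itemize}
\item $T$, spanned by the monomials whose $i$-th parity is $\eps_i$ for all $i$;
\item the subalgebra $A^0$, spanned by the monomials with all parities zero;
\item the Koszul algebra $\CK\subset A^0$, generated over $R$ by the
$\lambda_i$ and $c_i\theta_i$.
\end{itemize}
Thus $T$ is a faithful $A^0$-module.

The elements $\theta_i'=\theta_i-\ell_ie_i$ are cycles. Using them in place of
the $\theta_i$, one sees that $H(A,\partial)=\Lambda[\theta'_i]$. Therefore
\begin{equation}\label{eq:acyclic}
H(A^0,\partial)=\Zp\cdot1,\qquad
H(T,\partial)=\Zp\cdot\textstyle\prod_i(\theta_i')^{\eps_i},
\end{equation}
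and likewise over any $B$.

The \emph{homological degree} $t$ of a monomial is minus the number of its
factors $e_i$. An operator has \emph{order} $\ge m$ if each of its components
raises $t$ by at least $m$. It is \emph{filtered} if it has order $\ge0$. Write
$\partial=\partial'+D$, where $D=\sum c_i\,\partial/\partial e_i$ raises $t$ by
one and $\partial'$ preserves it.

Sort the monomials of $T$ according to which $e_i$ they contain. This gives a
decomposition $T=\bigoplus_\Gamma T_\Gamma$ over the resolutions $\Gamma$ of
the diagram, as follows:
\[
\begin{array}{c|cc}
&\text{oriented smoothing}&\text{wide edge}\\ \hline
\eps_i=0& c_ie_i,\ \ \theta_ie_i&1,\ \ c_i\theta_i\\
\eps_i=1& c_i,\ \ \theta_i&e_i,\ \ c_i\theta_ie_i
\end{array}
\]
Let $m_\Gamma$ be the product over $i$ of the first entries of the relevant
cells. Then $(T_\Gamma,\partial')$ is $m_\Gamma$ times the Koszul complex over
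$R$ of the elements $L_i,f_i$. Here $f_i=\ell_i$ at a smoothing and
$f_i=\ell_i\Delta_i$ at a wide edge, with generators $\theta_i/c_i$ and
$c_i\theta_i$, respectively. The components of $D$ are the usual edge maps
$(1,\Delta_i)$ and $(\Delta_i,1)$ of the cube of resolutions.

Any cycle $\omega\in\CK_1$ defines a differential $\CD=\partial+\omega$ on $T$.
We write $\omega\sim\omega'$ if $\omega-\omega'=\partial\tau$ with
$\tau\in\CK_2$. In this case write $\tau=\sum\tau_j$, where each $\tau_j$ is a
multiple of a product of two generators of $\CK$, and put
$\exp\tau=\prod(1+\tau_j)$. Multiplication by $\exp\tau$ is a filtered
isomorphism from $(T,\partial+\omega)$ to $(T,\partial+\omega')$.

\subsection{Potentials}\label{sec:potentials}
For $W\in xB[x]$ choose polynomials $u_i,u_i'$ such that
\begin{equation}\label{eq:local}
W(x_{i3})+W(x_{i4})-W(x_{i1})-W(x_{i2})=u_iL_i+u_i'\ell_i\Delta_i
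\end{equation}
as an identity in four independent variables. The cycle that defines the
Khovanov--Rozansky complex with potential $W$ is
\[
k_W=\sum_i(u_i\lambda_i+u'_ic_i\theta_i)-\frac{W(y)}y\sum_i\lambda_i .
\]

We need two observations. First, the ideal $I=(y,\sum\lambda_i)$ of $\CK$ is
acyclic, because $y=\partial\sum\lambda_i$ is one of the variables. Second, let
$\CK^\circ$ be the analogue of $\CK$ for the open braid, with a variable on
every edge. There the $L_i$ and $\ell_i\Delta_i$ form a regular sequence. Hence
for every symmetric polynomial $g$ in $s$ variables there is an element
$k^\circ(g)\in\CK_1^\circ$, unique up to a boundary, with
$\partial k^\circ(g)=g(\text{top})-g(\text{bottom})$. The first sum in $k_W$ is
the image of $k^\circ\bigl(\sum_jW(x_j)\bigr)$.

\begin{lem}\label{lem:divisible}
For every $m\ge2$ there is a cycle $\eta_m\in\CK_1$ of weight $m$ such that
$k_{x^m}\sim m\eta_m$.
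\end{lem}
\begin{proof}
In $\CK/I$ the top and bottom variables agree, so $k^\circ(g)$ becomes a cycle.
By uniqueness, $k^\circ(gg')$ and
$g(\text{top})k^\circ(g')+g'(\text{bottom})k^\circ(g)$ differ by a boundary. So
$g\mapsto[k^\circ(g)]$ is a derivation with values in $H_1(\CK/I)=H_1(\CK)$.
The derivative of the $m$-th power sum with respect to the $j$-th elementary
symmetric polynomial is $\pm m$ times the complete symmetric polynomial of
degree $m-j$. The lemma follows.
\end{proof}

For $P=\sum_{j\ge1}P_jx^j$ put $\omega_P=\sum P_j\eta_{j+1}$, so that
$k_W\sim\omega_{W'}$ for $W\in x^2B[x]$. We denote the complex
$(T,\partial+\omega_P)$ by $T(P)$.

\subsection{Reduced and unreduced homology}\label{sec:homology}
Let $H_j(\Gamma)$ be the homology of $(T_\Gamma,\partial')$, where $j$ counts
the factors $\lambda_i$ and $\theta_i$.

\begin{prop}[Rasmussen~{\cite[\S\S4--5]{Ras}}; for integer coefficients
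see Krasner~\cite{Krasner}]\label{prop:moy}
The $\Zp$-modules $H_j(\Gamma)$ are free and vanish for $j\ge s$.
Multiplication by $\omega_{x^N}$ gives an exact sequence
$0\to H_0(\Gamma)\to\dots\to H_{s-1}(\Gamma)$, and the cokernel of its last map
is free of finite rank.
\end{prop}

Let us recall why $N+1$ is the only denominator in the proof. The digon and
square decompositions are isomorphisms of Soergel bimodules over $\Z$. They
reduce the claim to graphs whose last strand meets at most one wide edge. Let
$x$ be the variable of that strand. The complex of such a graph is obtained
from that of a smaller graph by adjoining $x$ and taking the cone of $x^N$ or of
$(x^N-x'^N)/(x-x')$. Both polynomials are monic in $x$.

The sequence of Proposition~\ref{prop:moy} splits. Hence the same statement
holds for $\omega_P$ when
\begin{equation}\label{eq:monic}
P=x^N+a_1x^{N-1}+\dots+a_{N-1}x,\qquad a_j\in B.
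\end{equation}
Indeed, this follows from the graded Nakayama lemma when the $a_j$ are
indeterminates of weight $j$, and by base change in general. It also holds for
$P=x^N+hf$ over $\F[h]/(h^2)$, for any $f\in x\F[x]$. In these cases put
\[
C(P)=\bigoplus_\Gamma H_{s-1}(\Gamma)\big/\omega_PH_{s-2}(\Gamma).
\]
This is a finite complex of free $B$-modules with differential induced by $D$.

The complex $C(P)$ is the page $E_1=H(T,\partial'+\omega_P)$ of the spectral
sequence of the filtration of $T(P)$ by $t$. Explicitly, a $\partial'$-cycle
$z$ with $j=s-1$ extends to a $(\partial'+\omega_P)$-cycle by adding terms with
$j>s$. This description has the following consequence.
\begin{equation}\label{eq:top}
\parbox{0.86\textwidth}{Let $\delta$ preserve $j$ and $t$ and commute with
$\partial$, and let $\sigma\in\CK_2$. If $\delta+\sigma$ commutes with $\CD$,
then the map it induces on $C(P)$ is given by $\delta$.}
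\end{equation}
Note also that an element of $R\otimes B$ acts on $H(C(P))$ as a scalar, namely
as its constant term. Indeed, $L_i$ acts on $C(P)$ by zero, and
$\Delta_i=[D,c_ie_i]$.

The reduced homology is $\tH_N(K)=H(C(x^N))$. Up to sign and shift, its
quantum grading is twice the weight. The unreduced homology is
\begin{equation}\label{eq:unreduced}
\CH_N(K)=H\bigl(C((x+X)^N)\bigr)\qquad\text{over }B=U=\Zp[X]/(X^N).
\end{equation}
To see this, let $W=x^{N+1}/(N+1)$. In the unreduced complex $X$ is added to
the variable of every edge, and the base point contributes one more Koszul row,
with entries $y$ and $-W[X+y,X]$. Subtract $\sum\lambda_i$ from the generator
of this row. This produces the last term of $k_{W(x+X)-W(X)}$ and makes the
first entry zero. The second entry is $-X^N$ modulo the boundary $y$. So the
effect of the row is to divide by $X^N$.

\subsection{Small models}\label{sec:models}
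Let $V$ be either $\tH_N(K;\F)$, or $\tH_N(K)$ in case the latter is free. Let
$P=x^N+hx$ over $B=\F[h]$ or $\Zp[h]$, respectively, with $h$ of weight $N-1$.

We apply the homological perturbation lemma twice. First contract
$(T,\partial'+\omega_{x^N})$ onto $C(x^N)$, preserving $t$. The perturbed
differential is odd and $C(x^N)$ lies in the single degree $j=s-1$. So every
component of this differential raises $t$ by an odd positive number. Next
contract $C(x^N)$ onto $V$ by a homotopy that lowers $t$ by one. We obtain a
differential $d$ on $V\otimes B$ and filtered chain maps
\[
\iota\colon V\otimes B\to T(P),\qquad \pi\colon T(P)\to V\otimes B,
\]
such that $\pi\iota=1$ and $\iota\pi$ is homotopic to $1$ by a homotopy of
order $\ge-1$. In particular, they induce inverse isomorphisms on the pages
$E_2$. For an operator $\Phi$ on $T(P)$ we write $\overline\Phi=\pi\Phi\iota$.

Everything is homogeneous for the grading
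$\wt-\frac{N+1}2\cdot(\text{exterior degree})$, which also ensures that the
perturbation series are finite in each degree. Hence
\begin{equation}\label{eq:d}
d=\sum_{i,j\ge0}h^jd_{ij},\qquad d_{00}=0,
\end{equation}
where $d_{ij}\colon V\to V$ raises $t$ by $2i+1$ and lowers the weight by
$i(N+1)+j(N-1)$. Over $\F$, the map $d_{01}$ is the differential $b$ of the
introduction.

The same construction applies to $P=x^N+hf$ over $\F[h]/(h^2)$. Modulo $h$ the
model does not depend on $f$, and the coefficients of $h$ in $d,\iota,\pi$ are
linear and homogeneous in $f$. After completing $A$ with respect to the weight,
we may allow $f$ to be a power series.

\section{Action of vector fields}\label{sec:fields}

That vector fields act on complexes of this kind was found by Khovanov and
Rozansky~\cite{KR-Witt}. We need to know how this action interacts with the
filtration by $t$, whose spectral sequence is the one studied
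in~\cite{Ras,Bal} under the name $E(-1)$.

\subsection{Construction of the action}\label{sec:lifts}
\begin{defin}
Let $v\in xB[x]$. A \emph{lift} of $v$ is an even $B$-linear derivation
$\delta$ of $A$ that sends each edge variable $x$ to $v(x)$ and satisfies
\[
\delta c_i=\alpha_ic_i,\quad\delta e_i=\alpha_ie_i,\quad
\delta\theta_i=\gamma_i\theta_i,\quad
\delta\lambda_i=u_i\lambda_i+u_i'c_i\theta_i .
\]
Here $\alpha_i=\frac12v[x_{i3},x_{i2}]$, $\gamma_i=\alpha_i+v[x_{i3},x_{i1}]$,
and $u_i,u_i'$ satisfy~\eqref{eq:local} with $v$ in place of $W$.
\end{defin}

A lift commutes with $\partial$ and preserves $t$, $T$, $A^0$ and $\CK$. Two
lifts of $v$ differ on $\lambda_i$ by a boundary in the Koszul complex of the
regular pair $L_i,\ell_i\Delta_i$. So they differ by $[\partial,\xi']$, where
$\xi'$ is an $R$-linear derivation that sends $\lambda_i$ to a multiple of
$c_i\theta_i\lambda_i$ and kills the other generators. We fix homogeneous lifts
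$\delta_v$ that depend linearly on $v$. The lift $\delta_x$ multiplies each
monomial of $A$ by its weight.

Similarly, a power series $\psi\in x+x^2B[[x]]$ lifts to an automorphism $\Psi$
of the completed algebra. It sends each edge variable $x$ to $\psi(x)$. It
multiplies $c_i$ and $e_i$ by $\psi[x_{i3},x_{i2}]^{1/2}$, and $\theta_i$ by
$\psi[x_{i3},x_{i2}]^{1/2}\psi[x_{i3},x_{i1}]$. On $\lambda_i$ it is given
by~\eqref{eq:local} for $\psi$. All these formulas are local, so
$\Psi\delta_v\Psi^{-1}$ is a lift of $v(\psi)/\psi'$.

\begin{lem}\label{lem:natural}
If $W\in x^2B[x]$, then $\delta_vk_W\sim k_{vW'}$ and
$\Psi k_W\sim k_{W\circ\psi}$.
\end{lem}
\begin{proof}
Both $\delta_v$ and $\Psi$ are defined on $\CK^\circ$, where the corresponding
relations hold by the uniqueness of $k^\circ$. The remaining terms are
divisible by $y$. So in each case the difference is a boundary plus a cycle in
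the acyclic ideal $I$.
\end{proof}

For $\Theta\in A^0_2$, the operator $\delta+\Theta$ commutes with
$\CD=\partial+\omega$ if and only if $\partial\Theta=\delta\omega$.

\subsection{A homotopy of bounded order}
\begin{prop}\label{prop:homotopy}
Let $\delta$ be a lift of $v$, and let $\CD=\partial+\omega$.
\begin{enumerate}
\item[(a)] There are $r_0\in R\otimes B$, $\Theta_0\in A_2^0$ and an operator
$\Xi$ on $T$ of order $\ge-2$ such that $[\CD,\Xi]=\delta-r_0+\Theta_0$.
\item[(b)] If $\Theta\in A^0_2$ and $\Phi=\delta+\Theta$ commutes with $\CD$,
then $\Phi=\rho+[\CD,Y]$. Here $Y$ has order $\ge-3$, and $\rho$ is a scalar
that vanishes when $v'(0)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Use the generators $L_i,c_i,\lambda_i,e_i,\theta_i'$, and note that
$\delta\theta_i'=\gamma_i\theta_i'$. Define an odd derivation $\xi$ of
$A[c_i^{-1}]$ by
\[
\xi L_i=\delta\lambda_i,\quad\xi c_i=\delta e_i,\quad
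\xi\lambda_i=\xi e_i=0,\quad\xi\theta_i'=\gamma_i\frac{e_i}{c_i}\theta_i'.
\]
Since $\partial(e_i/c_i)=1$, a check on the generators gives
$[\partial,\xi]=\delta$. The image under $\xi$ of each of
$L_i,c_i,\lambda_i,e_i,\theta_i$ has at most two factors $e_j$ in every term.
So $\xi$ has order $\ge-2$. It also preserves all parities.

Put $\Xi=\xi-\sum\eps_i\gamma_ie_i/c_i$. The only terms of $\Xi$ with a
denominator are $\gamma_i(e_i/c_i)(n_i-\eps_i)$, where $n_i$ is the exponent of
$\theta_i'$. Such a term kills a monomial of $T$ unless $e_i$ is absent and
$n_i\ne\eps_i$. In that case the exponent of $c_i$ is odd, hence positive. So
$\Xi$ preserves $T$. For the same reason $\xi$ preserves $A^0$. Now
\[
[\CD,\Xi]=\delta-\textstyle\sum\eps_i\gamma_i+\xi(\omega),
\]
which proves (a).

In (b), the chain map $\Phi-[\CD,\Xi]$ is multiplication by an element
$z\in A_0^0\oplus A_2^0$. Since $T$ is a faithful module, $z$ is a cycle. Its
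constant term is $\rho=\frac32v'(0)\sum\eps_i$. By~\eqref{eq:acyclic},
$z=\rho+\partial\kappa$ with $\kappa\in A_1^0\oplus A_3^0$. Take
$Y=\Xi+\kappa$.
\end{proof}

\subsection{Vector fields divisible by $P$}
\begin{prop}\label{prop:gauge}
Let $P$ be as in~\eqref{eq:monic} and let $g\in B[x]$.
\begin{enumerate}
\item[(a)] $\omega_{gP}H_{s-2}(\Gamma)\subset\omega_PH_{s-2}(\Gamma)$ for every
$\Gamma$.
\item[(b)] $\delta_{gP}$ descends to $C(P)$ and acts there as multiplication by
an element of $R\otimes B$. In particular, it acts on $H(C(P))$ as a scalar.
\end{enumerate}
\end{prop}
\begin{proof}
Put $v=gP$, and let $x_2,\dots,x_s$ be the variables of the unmarked closing
arcs. In (b) we show that the element is
\[
r_v=\sum_{j=2}^sv'(x_j)+\sum_{\eps_i=1}\alpha_i+\sum_{\eps_i=0}v[x_{i1},x_{i2}].
\]
Each claim then says that a certain map to $C(P)$ is zero, and this is
preserved by base change. So we may assume that the $a_j$ are indeterminates
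and $g$ is a monomial. As $C(P)$ is free, we may next pass to an algebraically
closed field of characteristic zero over which $P$ has simple roots. Let
$W\in x^2B[x]$ satisfy $W'=P$. It is enough to check the claims after
localizing at a point $z$ of the support of the summand of $C(P)$ that belongs
to $\Gamma$. These points are Gornik's states~\cite{Gornik}, as we now recall.

At $z$ the elements $L_i,f_i$ vanish, and so do the coefficients of $k_W$ in
the Koszul generators. Otherwise the localized complex would be contractible.
Differentiating~\eqref{eq:local}, we see that every edge variable takes a root
of $P$ as its value. At a wide edge the two incoming values are distinct.
Indeed, otherwise all four values equal one root $\rho$. On $L_i=0$ the right
side of~\eqref{eq:local} then vanishes to third order, whereas the left side
has quadratic part $P'(\rho)\ell_i\Delta_i\ne0$.

Thus at every wide edge exactly one of $\ell_i,\Delta_i$ is a unit at $z$. So
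the localized Koszul complex is that of the differences of consecutive
variables along a system of curves. The value of $z$ is constant along each
curve, and curves cross only where their values differ. Hence every curve is
embedded and winds once around the braid axis. There are $s$ curves, one
through each closing arc.

It follows that the localization of $H_*(\Gamma)$ is
$\mathcal O\otimes\Lambda[\zeta_2,\dots,\zeta_s]\,m_\Gamma$. Here $\mathcal O$
is a localization of the polynomial ring in $x_2,\dots,x_s$, and $\zeta_j$ is
the sum of the Koszul generators along the $j$-th curve. For any potential
$\varphi\in x^2B[x]$, each local term of $k_\varphi$ can be replaced, up to a
boundary, by the divided differences of $\varphi$ along the two strands. This
gives $[k_\varphi]=\sum_j\varphi'(x_j)\zeta_j$. So the localization of $C(P)$
is the line
\[
\mathcal O/(P(x_2),\dots,P(x_s))\cdot\zeta_2\cdots\zeta_s\,m_\Gamma ,
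\]
and (a) follows.

Lemma~\ref{lem:natural} gives
$\sum_j\varphi'(x_j)\bigl(\delta_v\zeta_j-v'(x_j)\zeta_j\bigr)=0$ for all
$\varphi$. By Vandermonde's determinant, $\delta_v\zeta_j=v'(x_j)\zeta_j$. The
derivation $\delta_v$ maps $\mathcal O$ into the ideal generated by the
$P(x_j)$. Finally, $\delta_v$ multiplies $m_\Gamma$ by a sum over the
crossings. A crossing with $\eps_i=1$ contributes $\alpha_i$. A crossing with
$\eps_i=0$ contributes $2\alpha_i$ if it is smoothed and $0$ if it is wide. In
both cases this equals $v[x_{i1},x_{i2}]$ at $z$: in the first because
$x_{i3}=x_{i1}$, and in the second because $x_{i1}$ and $x_{i2}$ are distinct
zeros of $v$. This proves (b).
\end{proof}

\begin{lem}\label{lem:euler}
Let $k\ge0$ and $m=N+1+k(N-1)$. Let $M$ be a power of $p$ that divides $m$, and
let $P=x^N+hx$ over $B=(\Z/M)[h]/(h^{k+1})$. There is a chain endomorphism
$\Phi=\delta_v+\sigma$ of $T(P)$, with $\sigma\in\CK_2$, that acts on $H(C(P))$
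as $(k+1)(-h)^k\wt$ plus a scalar.
\end{lem}
\begin{proof}
Take $v=\sum_{j=0}^k(-h)^jx^{1+(k-j)(N-1)}$. In $B[x]$ we have
\[
vP=x^m,\qquad v\equiv(k+1)(-h)^kx\pmod P.
\]
The polynomial $P$ is a derivative. So Lemmas~\ref{lem:natural}
and~\ref{lem:divisible} give $\delta_v\omega_P\sim k_{x^m}\sim0$, and $\sigma$
exists. Now apply~\eqref{eq:top} and Proposition~\ref{prop:gauge}(b).
\end{proof}

\section{Homology with $\F$ coefficients}\label{sec:mod-p}

This section is devoted to Theorem~\ref{thm:mod-p}. We put $V=\tH_N(K;\F)$ and
$B=\F[h]/(h^2)$, complete $A$ with respect to the weight, and assume that
$b=0$.

\subsection{Construction of the operators $E(v,f)$}
Call a series $f\in x\F[[x]]$ \emph{unobstructed} if $H(C(x^N+hf))$ has
dimension $2\dim V$. Equivalently, the differential $d$ of the small model has
no component that raises $t$ by one. That component is linear in $f$, and
different monomials of $f$ contribute in different weights. So every monomial
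of an unobstructed series is unobstructed. Our assumption says that $x$ is
unobstructed.

\begin{lem}\label{lem:order}
If $f$ is unobstructed, then $d$ has order $\ge3$, and modulo $h$ it has order
$\ge5$.
\end{lem}
\begin{proof}
We only have to show that $d_{10}=0$. Take $f=x$ and apply
Lemma~\ref{lem:euler} with $k=1$ and $M=p$. The filtered map $\overline\Phi$
commutes with $d$, and its part preserving $t$ is $-2h\wt$ plus a scalar. The
lowest component of $[\overline\Phi,d]=0$ is $2h(N+1)d_{10}=0$.
\end{proof}

\begin{defin}
Let $v\in x^p\F[[x^p]]$ and let $f$ be unobstructed. A chain endomorphism of
$T(x^N+hf)$ is \emph{admissible for $v$} if it has the form
$\delta+\sigma+h\Theta$. Here $\delta$ is a lift of $v$, $\sigma\in\CK_2$ and
$\Theta\in A^0_2$, all three defined over $\F$.
\end{defin}

\begin{lem}\label{lem:E}
Admissible maps exist. If $\Phi$ is admissible, then $\overline\Phi$ is
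filtered and its part preserving $t$ is $hE(v,f)$, where
$E(v,f)\colon V\to V$ does not depend on $\Phi$. The operator $E(v,f)$ is
bilinear and continuous in $(v,f)$, and $E(x^a,x^c)$ changes the weight by
$a+c-N-1$.
\end{lem}
\begin{proof}
Since $vx^N$ is a series in $x^p$, we have
$\delta_v\omega_{x^N}\sim k_{vx^N}\sim0$. This gives $\sigma$. The cycle
$\delta_v\omega_f$ bounds in $A^0$ by~\eqref{eq:acyclic}, which gives $\Theta$.

By Proposition~\ref{prop:homotopy}(b), $\overline\Phi=[d,\overline Y]$ with
$\overline Y$ of order $\ge-3$. By Lemma~\ref{lem:order}, $\overline\Phi$ has
order $\ge0$, and order $\ge2$ modulo $h$. This defines $E(v,f)$.

Let two admissible maps be given. Adding $[\CD,\xi']$ to one of them, with
$\xi'$ as in section~\ref{sec:lifts}, keeps it admissible and changes
$\overline\Phi$ only in order $\ge3$. So we may assume that the two lifts are
equal. The maps then differ by multiplication by $z_0+hz_1$, where
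$z_0\in\CK_2$ and $z_1\in A^0_2$ are cycles. The first term is filtered and
induces zero on $H(C(x^N+hf))=V\otimes B$, by~\eqref{eq:top}. The second is
$h[\CD,\kappa]$ with $\kappa\in A_3^0$, and $h[d,\overline\kappa]$ has order
$\ge2$. Hence $E(v,f)$ is well defined.

Finally, $\delta$ and $\sigma$ can be chosen linear in $v$, and $\Theta$
bilinear in $(v,f)$, all of them homogeneously. Together with
section~\ref{sec:models}, this proves the last assertion.
\end{proof}

For $w\in x\F[x]$ we have $\delta_w\omega_{x^N}\sim\omega_{w'x^N}$. So
$\delta_w$ acts on $V$, by Proposition~\ref{prop:gauge}(a). It changes the
weight by $a-1$ if $w=x^a$. We have
\begin{equation}\label{eq:vanish}
\delta_x=\wt,\qquad\delta_{x^a}=0\ \text{ if }p\mid a\text{ or }a\ge N.
\end{equation}
For $p\mid a$ this is Lemma~\ref{lem:E} read modulo $h$. For $a\ge N$ it is
Proposition~\ref{prop:gauge}(b).

\begin{lem}\label{lem:values}
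Let $a$ be a positive multiple of $p$, and let $x^c$ be unobstructed with
$p\nmid c+1$.
\begin{enumerate}
\item[(a)] If $c<N\le a$, then $E(x^a,x^c)$ equals $-2\delta_{x^{a+c-N}}$ plus
a scalar.
\item[(b)] If $c\ge2N$, then $E(x^a,x^c)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $P=x^N+hx^c$, $v=x^a$ and $w=x^{a+c-N}$. Then $P$ is a derivative and
$(v-hw)P=x^{a+N}$. So there is a chain map $\Phi'=\delta_{v-hw}+\sigma'$ with
$\sigma'\in\CK_2\otimes B$. Let $\Xi$ and $r_0$ be given by
Proposition~\ref{prop:homotopy}(a) for $\delta_w$. Then
$\Phi'+h[\CD,\Xi]+hr_0$ is admissible for $v$, and $h[d,\overline\Xi]$ has
order $\ge3$. Hence $hE(v,x^c)$ is, up to a scalar, the map induced by
$\delta_{v-hw}$ on $H(C(P))$.

In case (a), $P$ has the form~\eqref{eq:monic} and $v-hw=x^{a-N}P-2hw$. The
claim follows from Proposition~\ref{prop:gauge}(b).

In case (b), Proposition~\ref{prop:gauge}(a) gives a natural surjection
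$C(P)\to C(x^N)\otimes B$. It is an isomorphism because the ranks agree. Both
$\delta_v$ and $\delta_w$ vanish on $V$ by~\eqref{eq:vanish}. So $E(v,x^c)$ is
a scalar, and it is zero since it changes the weight.
\end{proof}

\subsection{A change of variable}\label{sec:conj}
Put $n=N/p$. Since $r\ge2$, the number $n$ is divisible by $p$. Define power
series over $\F$ by
\[
u=\bigl(1+x^{N(n-1)}\bigr)^{-1/(N+1)},\qquad\psi=(x+x^n)u .
\]
Then $u$ is a series in $x^N$ and $u\equiv1\pmod{x^{2N}}$. Moreover,
\[
\psi'=u,\qquad\psi^{N+1}=(x+x^n)(x^N+x^{Nn})u^{N+1}=x^{N+1}+x^{N+n}.
\]
Thus $\psi$ changes the potential $x^{N+1}$ only by a $p$-th power. Put
\[
v_\psi=\psi^p/\psi'=(x^p+x^N)u^{p-1},\qquad f_\psi=\psi\psi'=(x+x^n)u^2 .
\]

\begin{lem}\label{lem:conj}
The series $f_\psi$ is unobstructed, and $E(v_\psi,f_\psi)$ is conjugate to
$E(x^p,x)$.
\end{lem}
\begin{proof}
For $W=x^{N+1}+hx^2/2$ we have $W'=x^N+hx$ and $(W\circ\psi)'=x^N+hf_\psi$. By
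Lemma~\ref{lem:natural},
$\Psi\omega_{x^N+hx}=\omega_{x^N+hf_\psi}+\partial\tau$ for some
$\tau\in\CK_2\otimes B$. So
\[
G=(\exp\tau)\Psi\colon T(x^N+hx)\longrightarrow T(x^N+hf_\psi)
\]
is an isomorphism of filtered complexes. In particular, $f_\psi$ is
unobstructed.

Let $\Phi=\delta+\sigma+h\Theta$ be admissible for $x^p$, and let
$\delta'=\Psi\delta\Psi^{-1}$. Then
\[
\Phi'=G\Phi G^{-1}=\delta'-\delta'(\tau)+\Psi(\sigma)+h\Psi(\Theta)
\]
is admissible for $v_\psi$. Let $\overline G$ be the filtered map of small
models induced by $G$. The maps $\overline{\Phi'}\,\overline G$ and
$\overline G\,\overline\Phi$ are homotopic. Since $\iota\pi$ is homotopic to
$1$ in order $\ge-1$, the homotopy can be taken to be $H_0+hH_1$, with $H_0$ of
order $\ge-1$ and $H_1$ of order $\ge-3$. By Lemma~\ref{lem:order} the two maps
differ only in order $\ge2$. Hence $E(v_\psi,f_\psi)G_0=G_0E(x^p,x)$, where
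$G_0$ is the automorphism of $V$ induced by $G$ modulo $h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mod-p}}
The monomials of $v_\psi$ are $x^p$, $x^N$ and certain $x^a$ with $a\ge2N$. The
monomials of $f_\psi$ are $x$, $x^n$ and certain $x^c$ with $c\ge2N$. In all of
the latter the exponent is $0$ or $1$ modulo $p$. Expand $E(v_\psi,f_\psi)$
bilinearly. By Lemma~\ref{lem:values} and~\eqref{eq:vanish},
\[
E(v_\psi,f_\psi)=E(x^p,x)+E(x^p,x^n)-2\wt+\rho
\]
for some $\rho\in\F$. The term $-2\wt$ comes from $E(x^N,x)$.

The first two terms lower the weight by $N-p$ and $(p-1)(n-1)$, and both
numbers are positive. So $E(v_\psi,f_\psi)$ is triangular with diagonal
$\rho-2\wt$. On the other hand, it is conjugate to $E(x^p,x)$, which is
nilpotent. Therefore $2\wt=\rho$ on $V$. This means that all weights of $V$ are
congruent modulo $p$.\qed

\section{Torsion of order $p$ and the unknot}\label{sec:torsion}

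\subsection{Patterns in the homology over $\Zp$}
In this subsection $V=\tH_N(K)$ is free over $\Zp$, and $d$ is the
differential~\eqref{eq:d} over $\Zp[h]$. Suppose that all weights of $V$ are
congruent modulo $M$, where $M>1$ is a power of $p$. Let $w$ be the least
positive integer with
\[
(w-1)(N-1)\equiv2\pmod M.
\]
Then $w\ge2$. If $M\ge p^2$, then $w\equiv-1\pmod{p^2}$, so $w\ge p^2-1$.

\begin{lem}\label{lem:newton}
If $d_{ij}\ne0$, then $j+wi\ge wM$.
\end{lem}
\begin{proof}
By~\eqref{eq:acyclic} there is a homogeneous $\Theta\in A^0_2$ with
$\partial\Theta=\omega_x$. (Its lowest component is a version of the operator
$F_2$ of Gorsky, Hogancamp and Mellit~\cite{GHM}.) The operator
$\partial/\partial h+\Theta$ commutes with the differential of $T(x^N+hx)$. On
the small model it induces a chain map $\partial/\partial h+F$, where $F$ is
even, $\Zp[h]$-linear and of order $\ge-2$. Write $F=\sum_{i,j\ge0}h^jF_{ij}$,
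where $F_{ij}$ raises $t$ by $2i-2$. Then for $j\ge1$
\begin{equation}\label{eq:flat}
j\,d_{ij}+\sum_{\substack{i'+i''=i+1\\ j'+j''=j-1}}[F_{i'j'},d_{i''j''}]=0 .
\end{equation}
By homogeneity, $F_{0j}$ changes the weight by $2-j(N-1)$, so it vanishes for
$j<w-1$. Thus $F_{i'j'}\ne0$ implies $j'+wi'\ge w-1$, and equality is possible
only for $i'=0$.

Among the non-zero $d_{ij}$ take those with the least $j+wi$, and among these
the one with the largest $i$. Suppose that $j\ge1$. A non-zero term of the sum
in~\eqref{eq:flat} would have $j''+wi''\le j+wi$, with equality only for
$i''=i+1$. This contradicts our choice. So $jd_{ij}=0$, which is impossible
because $V$ is free. Hence $j=0$ and $i\ge1$. As $d_{i0}$ lowers the weight by
$i(N+1)$, the number $i$ is divisible by $M$. So $j+wi\ge wM$.
\end{proof}

\begin{lem}\label{lem:step}
All weights of $V$ are congruent modulo $pM$.
\end{lem}
\begin{proof}
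Choose $0\le k<pM$ so that $pM$ divides $N+1+k(N-1)$. Then
$k\equiv1\pmod{p^2}$. We claim that $k<w(M-1)$. If $M=p$, this holds because
$k=1$. Otherwise $w(M-1)\ge(p^2-1)(M-1)\ge pM$.

By Lemma~\ref{lem:newton}, $d_{0j}=d_{1j}=0$ for $j\le k$. So over
$B=(\Z/pM)[h]/(h^{k+1})$ the differential $d$ has order $\ge5$, and
$H(C(x^N+hx))=V\otimes B$. Let $\Phi$ be the map of Lemma~\ref{lem:euler} over
this ring. By Proposition~\ref{prop:homotopy}(b), $\overline\Phi$ is a scalar
plus an operator of order $\ge2$. Hence $(k+1)h^k\wt$ is a scalar on the free
module $V\otimes B$. Since $k+1\equiv2\pmod p$ is a unit, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:p-adic}}
By Lemma~\ref{lem:step} and induction, the weights of $V$ are congruent modulo
every power of $p$. So they are all equal. Every $d_{ij}$ with
$(i,j)\ne(0,0)$ changes the weight, and hence $d=0$. Thus $V$ is the homology
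of $T(x^N)$.

By~\eqref{eq:acyclic}, $\omega_{x^N}=\partial\Theta$ for some
$\Theta\in A_2^0$. Over $\Q$, multiplication by $\exp\Theta$ identifies
$T(x^N)$ with $(T,\partial)$, whose homology has rank one. Therefore
$\dim\tH_N(K;\Q)=1$.

In characteristic zero there is a spectral sequence from the reduced $\fsl(N)$
homology of a knot to its reduced $\fsl(2)$ homology
(Wedrich~\cite{Wedrich}). So the reduced Khovanov homology of $K$ has rank one.
By the theorem of Kronheimer and Mrowka~\cite{KM}, $K$ is trivial.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{lem}\label{lem:torsion}
If $\CH_N(K)$ has no $p$-torsion, then $\tH_N(K)$ is free and $b=0$.
\end{lem}
\begin{proof}
Let $P$ be as in~\eqref{eq:monic}, with the $a_j$ indeterminates of weight $j$.
Cancel the invertible entries in the differential of the graded free complex
$C(P)$. We obtain a homotopy equivalent complex $V\otimes\Zp[a_1,\dots,a_{N-1}]$,
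where $V$ is free over $\Zp$. Its differential is $\sum_\mu\mu D_\mu$, summed
over the monomials $\mu$ in the $a_j$, and the constant term $D_1$ is divisible
by $p$.

By~\eqref{eq:unreduced}, the substitution $a_j=\binom NjX^j$ gives a complex
$V\otimes U$ that computes $\CH_N(K)$. All these binomial coefficients are
divisible by $p$, so the whole differential is divisible by $p$. If it were
non-zero, we could divide a non-zero boundary by the largest possible power of
$p$. The result would be a cycle that is not a boundary, and its class would be
$p$-torsion. So the differential of $V\otimes U$ is zero.

The coefficient of $X^0$ gives $D_1=0$. Thus $\tH_N(K)=V$ is free. Now consider
the coefficient of $X^{N-1}$. The monomial $a_{N-1}$ contributes
$ND_{a_{N-1}}$. Any other monomial of weight $N-1$ has at least two factors,
and one of them is an $a_j$ with $p\nmid j$. For such $j$ the number
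$\binom Nj=\frac Nj\binom{N-1}{j-1}$ is divisible by $N$. So these monomials
contribute multiples of $pN$. It follows that $D_{a_{N-1}}\equiv0\pmod p$, that
is, $b=0$.
\end{proof}

Suppose that $\CH_N(K)$ has no $p$-torsion. By Lemma~\ref{lem:torsion} and
Theorem~\ref{thm:mod-p}, $\tH_N(K)$ is free and its quantum gradings are
congruent modulo $2p$. By Theorem~\ref{thm:p-adic}, $K$ is trivial. Conversely,
the homology $U$ of the trivial knot is free.\qed

\end{document}
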